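\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,algorithm,algpseudocode}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\mC}{\boldsymbol{C}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title{Exact Blind Deconvolution of Modulated Inputs\\ at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unknown filter with $M$ taps is convolved, over $L$ points, with $N$ unknown inputs of length $Q$. The inputs lie in a known $K$-dimensional subspace and are modulated by known random signs. Ahmed showed that regularized gradient descent attains relative error $\delta$ when $QN\gtrsim\delta^{-2}(KN^2+M)\log^4(LN)$, up to coherence parameters. We prove that projected gradient descent converges geometrically to the exact solution as soon as $QN\gtrsim(KN+\min(M,Q))\log(LN)$, and that it amplifies small noise by only a constant factor. Lower bounds valid for every decoder show that both terms, including the logarithm, are necessary for such stability.

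For a filter of full length $M=L$, we also prove that plain gradient descent succeeds, at the price of one more logarithm. The main tool is an entropy inequality for random signs that holds uniformly over a subspace.
\end{abstract}

\section{Introduction}

We study the recovery of a filter $h_0\in\C^M$ and inputs $s_1,\dots,s_N\in\C^Q$ from
\begin{equation}\label{eq:model}
y_n=h_0\circledast(r_n\odot s_n)+\ve_n,\qquad n=1,\dots,N.
\end{equation}
Here $\circledast$ is $L$-point circular convolution with $L\ge\max(M,Q)$, $\odot$ is the entrywise product, and $\ve_n$ is noise. The known vectors $r_n\in\{\pm1\}^Q$ have independent uniform entries. The stacked input belongs to a known deterministic subspace:
\[
(s_1,\dots,s_N)=Ux_0,\qquad U\in\C^{QN\times D},\quad U^*U=I .
\]
The main example, which we call the \emph{block model}, is $s_n=\mC x_{0,n}$ for a $Q\times K$ matrix $\mC$ with orthonormal columns. Then $U$ is block diagonal and $D=KN$.

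Ahmed \cite{ahmed} gave the first guarantee for the block model. It shows that regularized gradient descent reaches relative error $\delta$ provided
\begin{equation}\label{eq:old}
QN\gtrsim\delta^{-2}\big(\mu^2\nu_{\max}^2KN^2+\nu^2M\big)\log^4(LN),
\end{equation}
with coherences $\mu,\nu,\nu_{\max}$ defined below. That paper asks whether finitely many samples give exact recovery, whether $KN^2$ can be replaced by $KN$, and whether the regularizer is needed. We answer the first two questions, and we determine the correct power of the logarithm. We answer the third when $M=L$.

\subsection{Notations}
Signals are indexed from $0$ and padded with zeros to $\mathbb Z_L$, on which $S$ denotes the cyclic shift. We put $\omega=\e^{-2\pi\iota/L}$ and $\hat u[\ell]=\sum_ju[j]\omega^{\ell j}$, so that $\|\hat u\|^2=L\|u\|^2$. Inner products are $\ip ab=a^*b$ and $\ip XY=\operatorname{tr}(X^*Y)$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector and the operator norm of a matrix, and $\|B\|_{1\to2}$ is the largest column norm of $B$. Coordinates of $\C^{QN}$ are written $i=(n,q)$, and $R$ is the diagonal matrix of all signs $r_i$. The letters $c,C$ denote positive absolute constants that may change between lines.

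\subsection{Coherence Parameters}
Normalize $\|h_0\|^2=\|x_0\|^2=d_0>0$. For $s\in\C^{QN}$, let
\[
W(s)=\max_{n}\max_{j\in\mathbb Z_L}\sum_{k=0}^{M-1}|s_n[j+k]|^2
\]
be the largest energy that one input has in a window of $M$ samples. The function $\sqrt W$ is a norm, and $W(s)\le\|s\|^2$. Let $\rho$ be the largest row norm of $U$, and let $\mu,\beta$ be any numbers with
\[
\|\hat h_0\|_\infty^2\le\mu^2d_0,\qquad W(Ux_0)\le\beta d_0 .
\]
Necessarily $\mu\ge1$. The other two coherences in \eqref{eq:old} are $\nu^2=QN\|Ux_0\|_\infty^2/d_0$ and $\nu_{\max}^2=Q\max_{q,k}|\mC_{qk}|^2$. In the block model,
\begin{equation}\label{eq:compare}
\rho^2\le\frac{\nu_{\max}^2K}{Q},\qquad\text{and one may take}\quad\beta=\frac{\nu^2\min(M,Q)}{QN}.
\end{equation}
Throughout, $\Lambda\ge\log(4LN)$ is a confidence parameter, and
\[
\theta^2:=\Lambda(\mu^2\rho^2+\beta).
\]

\subsection{Signal Recovery via Projected Gradient Descent}
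For $u\in\C^M$, define $H_u:\C^{QN}\to\C^{LN}$ by $H_uw=(u\circledast w_n)_n$. Its columns have norm $\|u\|$, and $\|H_u\|\le\|\hat u\|_\infty$. Let $\A$ be the linear map on $\C^{M\times D}$ with
\[
\A(uv^\top)=H_uRUv .
\]
Then \eqref{eq:model} reads $y=\A(h_0x_0^\top)+\ve$. We minimize $F(h,x)=\|\A(hx^\top)-y\|^2$. Its Wirtinger gradient is characterized by
\begin{equation}\label{eq:grad}
\ip{(a,b)}{\nabla F(h,x)}=\ip{\A(ax^\top+hb^\top)}{\A(hx^\top)-y}.
\end{equation}
Given an estimate $d$ of $d_0$, let $P_\N$ be the Euclidean projection onto the convex set
\[
\N=\big\{h:\|h\|^2\le2d,\ \|\hat h\|_\infty^2\le2d\mu^2\big\}\times\big\{x:\|x\|^2\le2d,\ W(Ux)\le2d\beta\big\}.
\]
These constraints play the role of the four penalties in \cite{ahmed}. Computing $P_\N$ is a second-order cone program.

\begin{algorithm}[H]
\caption{Projected gradient descent with step size $\eta$}\label{alg}
\begin{algorithmic}
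\State Let $d\,\tilde h\tilde x^\top$, with $\|\tilde h\|=\|\tilde x\|=1$ and $d\ge0$, be the leading term of an SVD of $\A^*(y)$.
\State $z_0\gets P_\N(\sqrt d\,\tilde h,\sqrt d\,\tilde x)$
\For{$t=0,1,\dots$}
\State $z_{t+1}\gets P_\N\big(z_t-(\eta/d)\nabla F(z_t)\big)$
\EndFor
\end{algorithmic}
\end{algorithm}
\noindent We write $z_t=(h^t,x^t)$.

\subsection{Main Results}

\begin{thm}[Exact and stable recovery]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Fix $U,h_0,x_0$, and assume
\begin{equation}\label{eq:cond}
(\mu^2\rho^2+\beta)\Lambda\le c .
\end{equation}
With probability at least $1-5\e^{-\Lambda}$, simultaneously for all $\ve$ with $\|\A^*(\ve)\|\le cd_0$, all $0<\eta\le c$ and all $t\ge0$, Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:error}
\|h^t(x^t)^\top-h_0x_0^\top\|_F\le(1-\eta/4)^{t/2}d_0+60\min\{\|\A^*(\ve)\|,\|\ve\|\}.
\end{equation}
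\end{thm}

By \eqref{eq:compare}, in the block model the hypothesis holds with $\Lambda=\alpha\log(4LN)$, $\alpha\ge1$, whenever
\begin{equation}\label{eq:new}
QN\ge C\alpha\big(\mu^2\nu_{\max}^2KN+\nu^2\min(M,Q)\big)\log(4LN).
\end{equation}

\begin{thm}[No regularization]\label{thm:plain}
There is an absolute constant $c>0$ with the following property. Let $M=L$, $\ve=0$ and $(\mu^2\rho^2+\beta)\Lambda^2\le c$. Start from the point $z_0$ of Algorithm~\ref{alg} and iterate
\[
z_{t+1}=z_t-(\eta/d)\nabla F(z_t),\qquad0<\eta\le c/L .
\]
With probability at least $1-5\e^{-\Lambda}$, the bound \eqref{eq:error} holds for all $t\ge0$.
\end{thm}

To state the converse, call any function $\Psi$ of $y$ and the signs a \emph{decoder}. For given signs, $\Psi$ is \emph{$(A,\varrho)$-stable at $X$} if
\[
\|\Psi(\A(X)+\ve)-X\|_F\le A\|\ve\|\qquad\text{whenever }\|\ve\|\le\varrho\|X\|_F .
\]
We have $\|\A^*(\ve)\|\le\sqrt L\|\ve\|$. So under Theorem~\ref{thm:main}, a limit point of $h^t(x^t)^\top$ is a decoder that is $(60,c/\sqrt L)$-stable at $h_0x_0^\top$ with high probability.

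\begin{thm}[Optimality]\label{thm:lower}
For every $A\ge1$ there are $c_A,C_A>0$ with the following property. Let $\varrho>0$, and suppose that one of the following holds, where $M_1=\min(M,Q)$.
\begin{enumerate}
\item[(i)] $K\ge2$ divides $Q$, and an integer $b$ satisfies $C_A\le b\le M$ and $bK\le Q\le c_A\,bK\log(KN)$.
\item[(ii)] $M_1\ge C_A$ and $QN\le c_AM_1\log M_1$.
\end{enumerate}
Then there is a block model with $\nu_{\max}=1$ such that, for every decoder, some fixed pair $(h_0,x_0)$ makes it fail to be $(A,\varrho)$-stable at $h_0x_0^\top$ with probability at least $2/5$. This pair has $\nu^2\le2$. It has $\mu^2=b$ in case (i), and $\mu^2\le2$ in case (ii).
\end{thm}

\subsection{Discussion}
\textbf{Sample complexity:} Compared with \eqref{eq:old}, condition \eqref{eq:new} drops the factor $\delta^{-2}$, one factor of $N$ and three logarithms, and it replaces $M$ by $\min(M,Q)$. Theorem~\ref{thm:lower}(i) matches its first term, including the factor $\mu^2$, and part (ii) matches the second. Thus, for bounded $\nu$ and $\nu_{\max}$, \eqref{eq:new} is optimal up to a constant whenever $\log(KN)$ and $\log M_1$ are comparable to $\log(LN)$. The lower bounds concern stable recovery. Noiseless identifiability alone may require fewer samples.

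\textbf{Iterations and noise:} The step size in Theorem~\ref{thm:main} is an absolute constant, so $O(\log(1/\delta))$ iterations give accuracy $\delta$ without noise. The noise may depend on the signs. For random noise, any bound on $\|\A^*(\ve)\|$ can be inserted into \eqref{eq:error}.

\textbf{The regularizer:} A short filter is also a filter of length $L$. By \eqref{eq:compare}, Theorem~\ref{thm:plain} therefore covers every $M$ once $N\gtrsim\nu^2\Lambda^2$ and $Q\gtrsim\mu^2\nu_{\max}^2K\Lambda^2$, if all $L$ taps are treated as unknown. We do not prove that the projection can be dropped when $M<L$ and there are few inputs.

\section{Applications}

\subsection{Channel Protection}
Take $N=1$ and $L=Q$, and let $\mC$ consist of $K$ columns of the unitary DFT. This models a bandlimited message sent through an unknown $M$-tap channel \cite{ahmed,channel}. A modulation rate $Q\gtrsim(\mu^2K+\nu^2M)\log Q$ gives exact recovery of the message and the channel.

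\subsection{Random Mask Imaging}
Suppose that the same arbitrary signal is observed through $N$ masks, with $Q=M=L$. This is the case $U=N^{-1/2}[I,\dots,I]^\top$, for which $\rho^2=1/N$ and $\beta=1/N$. Theorem~\ref{thm:main} requires only $N\gtrsim\mu^2\log(LN)$ masks.

For this model, nuclear norm methods are known to succeed with $N\gtrsim\mu^2\log^2L\,\log(L/\mu^2)\log\log L$ masks \cite{bahmani,lixia}. The error bound in \cite{lixia} holds at every noise level, but it is of order $\sqrt L\|\ve\|$, whereas \eqref{eq:error} gives $60\|\ve\|$ for small noise. The least squares method of \cite{ling} uses $O(\log^2L)$ masks and requires $\hat h_0$ to have no zeros.

\subsection{Passive Imaging}
Here $h_0$ is a long unstructured source, so $M=L$, and the modulated inputs are short channel responses. It suffices that $Q\gtrsim\mu^2\nu_{\max}^2K\Lambda$ and $N\gtrsim\nu^2\Lambda$. Unlike \eqref{eq:old}, this allows the source to be much longer than all responses together.

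\subsection{Other Related Work}
For Gaussian subspaces, exact recovery is known for convex programming \cite{arr}, regularized gradient descent \cite{llsw} and plain gradient descent \cite{mwcc}. Those proofs use independence across frequencies, which fails in \eqref{eq:model}. Our scheme of a spectral start followed by a local regularity inequality comes from \cite{llsw,ahmed}. Projected descent was used for blind calibration in \cite{cambareri}.

The analysis in \cite{ahmed} rests on the chaos bound of \cite{kmr}. Its recent extension to demixing \cite{hameed} retains the factors $\delta^{-2}$ and $\log^4$, and lists exact recovery as open. For phase retrieval from random masks, a different problem, the optimal single logarithm was obtained in \cite{huang} by a golfing scheme.

Our concentration argument combines known ideas. It uses the variational (PAC-Bayesian) method for norms of random matrices \cite{catoni,zhiv}, the perceptron mistake bound \cite{novikoff}, and a decomposition into level sets, as in proofs of restricted isometry \cite{haviv}. To our knowledge, the resulting Lemma~\ref{lem:entropy} is new. The near conservation of $\|h\|^2-\|x\|^2$ under gradient descent, used for Theorem~\ref{thm:plain}, is known \cite{du}.

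\section{Proofs}

\subsection{Preliminaries}
By scaling we assume $d_0=1$. We use the following standard facts, where $r$ is a vector of independent uniform signs, $r'$ is an independent copy, and $p\ge1$.
\begin{enumerate}
\item[(F1)] If $\phi$ is convex and $b$-Lipschitz, then $\E\exp(\phi(r)-\E\phi(r))\le\exp(2b^2)$ \cite{ledoux}.
\item[(F2)] For probability measures $\pi,\pi'$ and $\pi'$-integrable $G$, we have $\E_{\pi'}G\le\KL(\pi'\|\pi)+\log\E_\pi\e^G$ \cite[Ch.~4]{blm}.
\item[(F3)] For vectors $b_i$, we have $\big\|\,\|\sum_i r_ib_i\|\,\big\|_{L^p}\le C\sqrt p\,(\sum_i\|b_i\|^2)^{1/2}$. For a matrix $G$ with zero diagonal, we have $\|r^\top Gr\|_{L^p}\le C(\sqrt p\|G\|_F+p\|G\|)$ \cite[Ch.~6]{vershynin}.
\item[(F4)] For elements $G_{ij}$ of a normed space, the $L^p$ norm of $\sum_{i\ne j}r_ir_jG_{ij}$ is at most four times that of $\sum_{i,j}r_i'r_jG_{ij}$ \cite[Sec.~6.1]{vershynin}.
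\item[(F5)] Let $Y_q\in\R^k$ be independent and centered, and let their sum have identity covariance. The probabilities that $\sum_qY_q$ and a standard Gaussian vector assign to a convex set differ by at most $Ck^{1/4}\sum_q\E\|Y_q\|^3$ \cite{bentkus}.
\end{enumerate}
Since $\Lambda\ge\log(4LN)$, the maximum of at most $LN$ nonnegative random variables has $L^\Lambda$ norm at most $\e$ times the largest individual $L^\Lambda$ norm.

\subsection{Proof Strategy}
Near the solution, write $(h,x)=(h_*+u,x_*+v)$ with $h_*x_*^\top=h_0x_0^\top$. The error is the sum of the linear part $ux_*^\top+h_*v^\top$ and the quadratic part $uv^\top$. We show that $\A$ is nearly isometric on the linear part, and that $\|\A(uv^\top)\|$ is a small multiple of $\|(u,v)\|$. Both estimates are relative to the size of the error, which is why no factor $\delta^{-2}$ appears. Both are derived from Lemma~\ref{lem:entropy}.

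\subsection{Key Conditions}
The lemmas in this subsection are proved in the Appendix.

\subsubsection{Uniform concentration}
\begin{lem}\label{lem:entropy}
Fix a probability space $(\Omega,\pi)$ and a measurable map $f:\Omega\to\C^{QN}$. With probability at least $1-\e^{-\Lambda}$, the following holds for all $v$ with $\|v\|\le1$ and all probability measures $\pi'$ with $\E_{\pi'}\|f\|^2<\infty$. Writing $s=Uv$ and $a=\E_{\pi'}f$,
\[
\re\sum_ir_ia_is_i\le\KL(\pi'\|\pi)+C\Big(\Lambda+\rho^2\|a\|^2+\sum_i|s_i|^2\Var_{\pi'}f_i\Big).
\]
\end{lem}
The point is that $\rho^2$ multiplies $\|\E_{\pi'}f\|^2$, and not the much larger $\E_{\pi'}\|f\|^2$. Two choices of $\pi$ give the next two lemmas.

\begin{lem}\label{lem:BRU}
For every fixed matrix $B$ with $QN$ columns,
\[
\big\|\,\|BRU\|\,\big\|_{L^\Lambda}\le C\big(\|B\|_{1\to2}+\rho\sqrt\Lambda\,\|B\|\big).
\]
\end{lem}
The noncommutative Khintchine inequality would put $\sqrt\Lambda$ on both terms.

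\begin{lem}\label{lem:bilinear}
With probability at least $1-\e^{-\Lambda}$, for all $u\in\C^M$ and $v\in\C^D$,
\[
\|\A(uv^\top)\|\le C\Big(\|u\|\|v\|+\sqrt{\Lambda W(Uv)}\,\|u\|+\rho\sqrt\Lambda\,\|\hat u\|_\infty\|v\|\Big).
\]
\end{lem}

\subsubsection{Local RIP}
Put $\D(X,X')=\ip{\A(X)}{\A(X')}-\ip X{X'}$. With suprema over unit vectors, define
\begin{align*}
\delta_1&=\sup_{u,u'}|\D(ux_0^\top,u'x_0^\top)|,&\delta_2&=\sup_{v,v'}|\D(h_0v^\top,h_0v'^\top)|,\\
\delta_3&=\sup_{u,v}|\D(ux_0^\top,h_0v^\top)|,&\delta_4&=\sup_{u,v}|\D(h_0x_0^\top,uv^\top)|.
\end{align*}
\begin{lem}\label{lem:rip}
If $\theta\le1$, then $\max_k\delta_k\le C\theta$ with probability at least $1-4\e^{-\Lambda}$.
\end{lem}
The \emph{good event} is the intersection of the events in Lemmas~\ref{lem:bilinear} and~\ref{lem:rip}. Everything else in the proofs of Theorems~\ref{thm:main} and~\ref{thm:plain} is deterministic.

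\subsubsection{Initialization}
For $0.9\le d\le1.1$, let
\[
\Orb=\{(\alpha h_0,\alpha^{-1}x_0):\alpha\in\C,\ (2d)^{-1}\le|\alpha|^2\le2d\}.
\]
Then $\Orb\subset\N$. Let $\Delta(z)$ be the Euclidean distance from $z$ to $\Orb$.
\begin{lem}\label{lem:init}
Let $\epsilon=\delta_4+\|\A^*(\ve)\|\le1/10$. Then $|d-1|\le\epsilon$, and $z_0$ is within $8\epsilon$ of a point of $\Orb$ with $|\alpha|=1$.
\end{lem}

\subsubsection{Local regularity}
Put $\zeta=\min\{\|\A^*(\ve)\|,\|\ve\|\}$.
\begin{lem}\label{lem:step}
There is an absolute constant $\epsilon_0\in(0,1/3)$ such that the following holds on the good event. Suppose that $\theta\le\epsilon_0$, $0.9\le d\le1.1$ and $0<\tau\le10^{-3}$. Let $z=(h,x)\in\N$ satisfy $\Delta(z)\le\epsilon_0$, and let $z_+=P_\N(z-\tau\nabla F(z))$. Then $\|\A(hx^\top-h_0x_0^\top)\|\le3\Delta(z)$ and
\[
\Delta(z_+)^2\le(1-\tau/3)\Delta(z)^2+100\tau\zeta^2 .
\]
\end{lem}

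\subsection{Proof of Theorem~\ref{thm:main}}
Work on the good event, and put $\tau=\eta/d$ and $\Delta_t=\Delta(z_t)$. If $c$ is small, Lemmas~\ref{lem:rip} and~\ref{lem:init} give $0.9\le d\le1.1$ and $\Delta_0\le\epsilon_0$. We also have $300\zeta^2\le\epsilon_0^2$ and $\tau\le10^{-3}$. By induction, Lemma~\ref{lem:step} gives $\Delta_t\le\epsilon_0$ and
\[
\Delta_t^2\le(1-\tau/3)^t\Delta_0^2+300\zeta^2 .
\]
Both components of a point of $\N$ have norm at most $\sqrt{2.2}$. Hence $\|h^t(x^t)^\top-h_0x_0^\top\|_F\le3\Delta_t$. Since $\tau/3\ge\eta/4$, $3\Delta_0\le1$ and $3\sqrt{300}\le60$, we obtain \eqref{eq:error}. \qed

\subsection{Proof of Theorem~\ref{thm:plain}}
Work on the good event, so that $\Delta_0\le C\theta$. Let $\bar\N\supset\N$ be defined like $\N$, with the larger parameters
\[
\bar\mu^2=11\Lambda\mu^2,\qquad\bar\beta=C_1\theta^2,
\]
where $C_1\ge1$ is an absolute constant chosen below. The corresponding value of $\theta^2$ is at most $(11+C_1)\Lambda\theta^2$, which is at most $\epsilon_0^2$ for small $c$. The conclusions of Lemmas~\ref{lem:bilinear} and~\ref{lem:rip} remain true when the parameters increase. So Lemma~\ref{lem:step} applies to $\bar\N$, with the same set $\Orb$.

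We show by induction that the unprojected iterates stay in $\bar\N$. They then coincide with the projected iterates for $\bar\N$, and \eqref{eq:error} follows as above.

Suppose that $z_0,\dots,z_t\in\bar\N$. Then $\Delta_k^2\le(1-\tau/3)^k\Delta_0^2$ for $k\le t$, where $\tau=\eta/d\le10^{-3}/L$. For $(h,x)\in\bar\N$, the maps $a\mapsto\A(ax^\top)$ and $b\mapsto\A(hb^\top)$ have squared norms at most $2.2L$. By \eqref{eq:grad} and Lemma~\ref{lem:step},
\begin{equation}\label{eq:smallstep}
\|z_{k+1}-z_k\|^2\le40L\tau^2\Delta_k^2\le\tau\Delta_k^2\qquad(k\le t).
\end{equation}
In particular $\Delta_{t+1}\le2\Delta_t\le C\theta$. We now check the constraints at $z_{t+1}$.

\emph{Norms.} By \eqref{eq:grad}, $\ip h{\nabla_hF}=\ip x{\nabla_xF}$. So step $k$ changes $\|h\|^2-\|x\|^2$ by at most $\|z_{k+1}-z_k\|^2$. By \eqref{eq:smallstep}, the total change is at most $3\Delta_0^2$. The initial value is $O(\theta)$ by Lemma~\ref{lem:init}. Also $\|h^{t+1}\|\|x^{t+1}\|=1+O(\theta)$, because $\Delta_{t+1}\le C\theta$. Hence both squared norms are $1+O(\theta)\le2d$.

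\emph{Windows.} We have $\sqrt{W(Ux^{t+1})}\le\sqrt{2.2\beta}+\Delta_{t+1}\le C\theta$. This constant does not depend on $C_1$, so a suitable $C_1$ gives $W(Ux^{t+1})\le\bar\beta$.

\emph{Spectrum.} Fix $\ell$ and $k\le t$. Let $Y,p\in\C^N$ collect the $\ell$th Fourier coefficients of the $N$ blocks of $y$ and of $RUx^k$, respectively. Because $M=L$, the update of the filter is diagonal in frequency:
\[
\hat h^{k+1}[\ell]=(1-\kappa)\hat h^k[\ell]+\tau\ip pY,\qquad\kappa=\tau\|p\|^2\le2.2L\tau\le1 .
\]
The last term has modulus at most $\sqrt\kappa\sqrt\tau\|Y\|$, and $(1-\kappa)^2+\kappa\le1$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:max}
|\hat h^{k+1}[\ell]|^2\le|\hat h^k[\ell]|^2+\tau\|Y\|^2 .
\end{equation}
For the unit vector $u[j]=L^{-1/2}\omega^{-\ell j}$, we have
\[
\|Y\|^2=|\hat h_0[\ell]|^2\|\A(ux_0^\top)\|^2\le\mu^2(1+\delta_1)\le2\mu^2 .
\]
If $(t+1)\tau\le4\Lambda$, summing \eqref{eq:max} gives $\|\hat h^{t+1}\|_\infty^2\le2.2\mu^2+8\Lambda\mu^2\le\bar\mu^2$. Otherwise $t\tau\ge3\Lambda$, so $\Delta_t^2\le\e^{-\Lambda}\le1/(4L)$. In that case
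\[
\|\hat h^{t+1}\|_\infty\le\sqrt{2.2}\,\mu+\sqrt L\,\Delta_{t+1}\le2.5\mu\le\bar\mu .
\]
Thus $z_{t+1}\in\bar\N$, which completes the induction. \qed

\section{Conclusion}
Random sign modulation permits exact and stable blind deconvolution over a deterministic subspace with one logarithmic factor of oversampling, and stable recovery requires this factor. Plain gradient descent suffices for filters of full length. It remains open whether it also suffices for $M<L$ with few inputs, where the update is not diagonal in frequency and our proof of \eqref{eq:max} does not apply. We also do not know whether Theorem~\ref{thm:plain} needs its second logarithm.

\appendix

\subsection{Proof of Lemma~\ref{lem:entropy}}
Put $m=QN$, $J=\lceil\log_4(4m)\rceil\le2\Lambda$ and $\epsilon_j=2^{-j}\rho$. Let $U_i$ be the $i$th row of $U$.

\textbf{Step 1: Coding the level sets of $s=Uv$.} Start from $\tilde v=0$ and run stages $j=1,\dots,J$. In stage $j$, while some $i$ has $|U_i(v-\tilde v)|>\epsilon_j$, choose $\psi\in\{\pm1,\pm\iota\}$ with $\re(\bar\psi U_i(v-\tilde v))\ge\epsilon_j/2$, and add $\epsilon_j\psi U_i^*/(2\rho^2)$ to $\tilde v$. Each such update decreases $\|v-\tilde v\|^2$ by at least $\epsilon_j^2/(4\rho^2)=4^{-j-1}$. If stage $j$ makes $k_j$ updates, it follows that $\sum_j4^{-j}k_j\le4$.

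Record $(i,\psi)$ at each update, and record a separator at the end of each stage. The record $w_j$ of the first $j$ stages is a word over $4m+1$ letters, of length $|w_j|=j+\sum_{l\le j}k_l$. Therefore
\begin{equation}\label{eq:length}
\sum_{j=1}^J4^{-j}|w_j|\le\frac49+\frac43\cdot4<6 .
\end{equation}
Let $\tilde v_j$ be the vector after stage $j$, so that $\|s-U\tilde v_j\|_\infty\le\epsilon_j$. Define the disjoint sets
\[
T_j=\{i:|U_i\tilde v_j|>2\epsilon_j\}\setminus(T_1\cup\dots\cup T_{j-1}).
\]
The word $w_j$ determines $j$ and $T_1,\dots,T_j$. Outside $T_1\cup\dots\cup T_j$ we have $|s_i|\le3\epsilon_j$. Since also $\|s\|_\infty\le\rho=2\epsilon_1$,
\begin{equation}\label{eq:level}
\epsilon_j<|s_i|\le6\epsilon_j\qquad(i\in T_j).
\end{equation}

\textbf{Step 2: One level.} Fix a word $w_j$ that arises from some $v$. For $\xi\in\C^m$, let
\[
\phi_j(r,\xi)=\sup\Big\{\re\sum_{i\in T_j}r_i\xi_iU_iv':\ \|v'\|\le1,\ |U_iv'|\le6\epsilon_j\text{ for all }i\in T_j\Big\}.
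\]
As a function of $r$, this is convex and $6\epsilon_j\|\xi_{T_j}\|$-Lipschitz. Its mean is at most
\[
\E\Big\|\sum_{i\in T_j}r_i\xi_iU_i\Big\|\le\rho\|\xi_{T_j}\|\le4^j+\epsilon_j^2\|\xi_{T_j}\|^2 .
\]
By (F1), the function
\[
X_j(\xi)=\phi_j(r,\xi)-4^j-73\epsilon_j^2\|\xi_{T_j}\|^2
\]
satisfies $\E_r\exp X_j(\xi)\le1$ for every $\xi$. It depends only on the signs in $T_j$.

\textbf{Step 3: Joining the levels.} For the same fixed word, define functions $G_l$ on $\Omega^{4^l}$ for $0\le l\le j$. Let $G_0=0$. For $o=(o_1,\dots,o_{4^l})$, with consecutive quarters $o^{(1)},\dots,o^{(4)}$, let
\[
G_l(o)=\sum_{k=1}^4G_{l-1}(o^{(k)})+X_l\Big(\sum_{k=1}^{4^l}f(o_k)\Big),\qquad\Phi_l=\int\e^{G_l}\,d\pi^{\otimes4^l}.
\]
The function $G_{j-1}$ does not involve the signs in $T_j$. Averaging over those signs and using Step 2 gives $\E_{r_{T_j}}\Phi_j\le\Phi_{j-1}^4$. By induction, all $\Phi_l$ are finite and positive, and $\E[\Phi_j/\Phi_{j-1}^4]\le1$.

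By Markov's inequality, the bound
\begin{equation}\label{eq:word}
\log\Phi_j-4\log\Phi_{j-1}\le\Lambda+|w_j|\log(8m+2)
\end{equation}
fails with probability at most $\e^{-\Lambda}(8m+2)^{-|w_j|}$. There are at most $(4m+1)^k$ words of length $k$. So, with probability at least $1-\e^{-\Lambda}$, \eqref{eq:word} holds for all words at once.

Now take any $v$ and its words $w_1,\dots,w_J$. Multiply \eqref{eq:word} by $4^{-j}$ and sum over $j$. The left side telescopes, $\Phi_0=1$, and \eqref{eq:length} gives
\[
4^{-J}\log\Phi_J\le\Lambda/3+6\log(8m+2)\le C\Lambda .
\]

\textbf{Step 4: Change of measure.} Let $\xi^j$ be a sum of $4^j$ independent copies of $f$ under $\pi'$. Apply (F2) to $G_J$ and the $4^J$-fold product measures, and divide by $4^J$. The function $G_J$ contains $4^{J-j}$ terms of level $j$, so
\[
\sum_{j=1}^J4^{-j}\,\E_{\pi'}X_j(\xi^j)\le\KL(\pi'\|\pi)+C\Lambda .
\]
By \eqref{eq:level}, $v$ is admissible in the supremum defining $\phi_j$. Hence $\E_{\pi'}\phi_j(r,\xi^j)\ge4^j\re\sum_{i\in T_j}r_ia_is_i$. Moreover,
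\[
4^{-j}\epsilon_j^2\,\E_{\pi'}\|\xi^j_{T_j}\|^2=\rho^2\|a_{T_j}\|^2+\epsilon_j^2\sum_{i\in T_j}\Var_{\pi'}f_i ,
\]
and $\epsilon_j\le|s_i|$ on $T_j$. Since the sets $T_j$ are disjoint, we obtain
\[
\re\sum_j\sum_{i\in T_j}r_ia_is_i\le\KL(\pi'\|\pi)+C\Lambda+J+73\rho^2\|a\|^2+73\sum_i|s_i|^2\Var_{\pi'}f_i .
\]
The remaining coordinates contribute at most $3\epsilon_J\sqrt m\|a\|\le3\rho\|a\|\le1+3\rho^2\|a\|^2$. \qed

\subsection{Proof of Lemma~\ref{lem:BRU}}
Normalize $\|B\|_{1\to2}=1$ and fix $t\ge\Lambda$. Under $\pi$, let $g$ have independent standard complex Gaussian entries, with $\E|g_k|^2=1$, and put $f=\sqrt t\,B^\top g$.

Given a unit vector $\xi$ and $\gamma>0$, let $\pi'$ shift the mean of $g$ to $\gamma t^{-1/2}\xi$. Then $\KL(\pi'\|\pi)=\gamma^2/t$, $a=\gamma B^\top\xi$ and $\Var_{\pi'}f_i\le t$. Apply Lemma~\ref{lem:entropy} with $t$ in place of $\Lambda$. With probability at least $1-\e^{-t}$, for all $\gamma>0$ and all unit $\xi,v$,
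\[
\gamma\re(\xi^\top BRUv)\le Ct+C\gamma^2\big(1/t+\rho^2\|B\|^2\big).
\]
Optimizing over $\gamma$ gives $\|BRU\|\le C(1+\rho\sqrt t\|B\|)$. Integrating this tail bound over $t\ge\Lambda$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:bilinear}}
Partition $\{0,\dots,Q-1\}$ into consecutive intervals $I$ of length $M$, the last possibly shorter. Put $I^+=I+\{0,\dots,M-1\}\subset\mathbb Z_L$. A cyclic interval of length $M$ meets at most four of the intervals $I$. So each point of $\mathbb Z_L$ lies in at most four of the sets $I^+$.

Under $\pi$, let $\ell$ be uniform on $\mathbb Z_L$, and let the $g_{n,I}$ be independent standard complex Gaussians. Define
\[
f_{n,q}=\sqrt\Lambda\,g_{n,I}\,\omega^{\ell q}\qquad(q\in I).
\]
Work on the event of Lemma~\ref{lem:entropy} for this choice.

By homogeneity, assume $\|u\|=\|v\|=1$. Let $s=Uv$, and let $\lambda=(\lambda_n)\in\C^{LN}$ be a unit vector. Put $b_{n,q}=\ip{\lambda_n}{S^qu}$. Then
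\[
\ip\lambda{\A(uv^\top)}=\sum_ir_ib_is_i,\qquad\|b\|=\|H_u^*\lambda\|\le\|\hat u\|_\infty .
\]
Let $\lambda_{n,I}$ be the restriction of $\lambda_n$ to $I^+$, so that $\sum_{n,I}\|\lambda_{n,I}\|^2\le4$. For $q\in I$, the vector $S^qu$ is supported in $I^+$. Parseval's identity gives
\[
b_{n,q}=\frac1L\sum_\ell\overline{\hat\lambda_{n,I}[\ell]}\,\hat u[\ell]\,\omega^{\ell q}.
\]

For $\gamma>0$, define $\pi'$ as follows. Draw $\ell$ with probability $|\hat u[\ell]|^2/L$. Given $\ell$, shift the mean of each $g_{n,I}$ to the complex conjugate of $\gamma\Lambda^{-1/2}\hat\lambda_{n,I}[\ell]/\hat u[\ell]$. Then
\[
\E_{\pi'}f=\gamma b,\qquad\KL(\pi'\|\pi)\le\log L+\frac{4\gamma^2}\Lambda,\qquad\E_{\pi'}|f_{n,q}|^2\le\Lambda+\gamma^2\|\lambda_{n,I}\|^2\quad(q\in I).
\]
The energy of $s_n$ on $I$ is at most $W(s)$, so $\sum_i|s_i|^2\Var_{\pi'}f_i\le\Lambda+4\gamma^2W(s)$. Lemma~\ref{lem:entropy} now yields
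\[
\gamma\re\ip\lambda{\A(uv^\top)}\le C\Lambda+C\gamma^2\big(1/\Lambda+W(s)+\rho^2\|\hat u\|_\infty^2\big).
\]
Optimize over $\gamma$ and take the supremum over $\lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:rip}}
By Markov's inequality, it suffices to prove $\|\delta_k\|_{L^\Lambda}\le C\theta$ for each $k$. Write $s=Ux_0$ and $H=H_{h_0}$. Expand $\ip{H_uRUv}{H_{u'}RUv'}$ as a quadratic form in the signs. Its diagonal part equals $\ip u{u'}\ip v{v'}$, so $\D(uv^\top,u'v'^\top)$ is its off-diagonal part.

\textbf{Bound on $\delta_1$.} The form is Hermitian, so we may take $u'=u$. Write $q\sim q'$ if $q\ne q'$ and their cyclic distance is less than $M$. The quantity $\ip{S^qu}{S^{q'}u}=L^{-1}\sum_\ell|\hat u[\ell]|^2\omega^{\ell(q'-q)}$ vanishes when that distance is at least $M$. Therefore
\[
\D(ux_0^\top,ux_0^\top)=\frac1L\sum_\ell|\hat u[\ell]|^2V_\ell,\qquad V_\ell=\sum_n\sum_{q\sim q'}r_{n,q}r_{n,q'}\,\overline{s_n[q]}\,s_n[q']\,\omega^{\ell(q'-q)},
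\]
and $\delta_1\le\max_\ell|V_\ell|$.

For each $n$ and $q$, we have $\sum_{q'\sim q}|s_n[q']|^2\le2\beta$. So the matrix $G$ of the quadratic form $V_\ell$ has $\|G\|_F^2\le2\beta$. It also has $\|G\|\le2\beta$, since for unit vectors $\xi,\xi'$ the Cauchy--Schwarz inequality gives
\[
|\xi^*G\xi'|\le\sum_n\sum_{q\sim q'}\big|\xi_{n,q}s_n[q']\big|\cdot\big|s_n[q]\xi'_{n,q'}\big|\le2\beta .
\]
By (F3), $\|\delta_1\|_{L^\Lambda}\le C(\sqrt{\Lambda\beta}+\Lambda\beta)\le C\theta$.

Let $R'$ be an independent copy of $R$, and define $T:\C^M\to\C^{LN}$ by $Tu=H_uR's$. The bound on $\delta_1$ shows that $\|T\|$ has $L^\Lambda$ norm at most $C$.

\textbf{Reduction for $\delta_2,\delta_3,\delta_4$.} By (F4), we may replace $R$ by $R'$ in the first argument and restore the diagonal terms, at the cost of a factor $4$. In each case the resulting supremum is $\|BRU\|$ for a matrix $B$ that depends only on $R'$, and each column $B_i$ is linear in $r'$. We check below that
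\begin{equation}\label{eq:B}
\E\|B_i\|^2\le\beta+\mu^2\rho^2\quad\text{for all }i,\qquad\big\|\,\|B\|\,\big\|_{L^\Lambda}\le C\mu .
\end{equation}
By (F3), the first bound implies that $\|B\|_{1\to2}$ has $L^\Lambda$ norm at most $C\theta$. Applying Lemma~\ref{lem:BRU} conditionally on $R'$ then gives $\|\delta_k\|_{L^\Lambda}\le C\theta+C\rho\sqrt\Lambda\,\mu\le C\theta$.

For $\delta_2$, we have $B=U^*R'H^*H$. The columns of $H^*H$ have norm at most $\mu$, so $\E\|B_i\|^2\le\rho^2\mu^2$. Also $\|B\|\le\mu\|HR'U\|$. By Lemma~\ref{lem:BRU}, $\|HR'U\|$ has $L^\Lambda$ norm at most $C(1+\rho\sqrt\Lambda\mu)\le C$.

For $\delta_3$, we have $B=T^*H$, so $\|B\|\le\mu\|T\|$. The entries of $B$ are $B_{j,(n,q)}=\ip{S^j(r_n'\odot s_n)}{S^qh_0}$ for $0\le j<M$. Hence
\[
\E\|B_{(n,q)}\|^2=\sum_k|h_0[k]|^2\sum_{j=0}^{M-1}|s_n[q+k-j]|^2\le\beta .
\]

For $\delta_4$, put $y'=HR's$. Then $\ip{y'}{H_uRUv}=u^\top BRUv$, where $B_{j,(n,q)}=\overline{y_n'[q+j]}$ for $0\le j<M$. Hence
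\[
\E\|B_{(n,q)}\|^2=\sum_k|h_0[k]|^2\sum_{j=0}^{M-1}|s_n[q+j-k]|^2\le\beta .
\]
Finally,
\[
\|B^\top u\|^2=\|H_u^*y'\|^2\le\frac1L\sum_{n,\ell}|\hat u[\ell]|^2|\hat y_n'[\ell]|^2\le\mu^2\|Tu\|^2,
\]
so $\|B\|\le\mu\|T\|$. This proves \eqref{eq:B} in all three cases. \qed

\subsection{Proof of Lemma~\ref{lem:init}}
By the definition of $\delta_4$, we have $\|\A^*(y)-h_0x_0^\top\|\le\epsilon$. So $|d-1|\le\epsilon$, and the second singular value of $\A^*(y)$ is at most $\epsilon$. The matrix $d\tilde h\tilde x^\top-h_0x_0^\top$ therefore has norm at most $2\epsilon$, and it has rank at most two. It follows that $\|\tilde h\tilde x^\top-h_0x_0^\top\|_F\le4\epsilon$.

Choose $|\alpha|=1$ such that $\ip{\alpha h_0}{\tilde h}\ge0$. Then
\[
\ip{\alpha h_0}{\tilde h}\cdot\re\ip{\alpha^{-1}x_0}{\tilde x}\ge1-8\epsilon^2 .
\]
Both factors are at most $1$, so both are at least $1-8\epsilon^2$. Hence $\sqrt d\,\tilde h$ and $\sqrt d\,\tilde x$ are within $5\epsilon$ of $\alpha h_0$ and $\alpha^{-1}x_0$, respectively. The map $P_\N$ is nonexpansive and fixes $(\alpha h_0,\alpha^{-1}x_0)$, and $5\sqrt2\le8$. \qed

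\subsection{Proof of Lemma~\ref{lem:step}}
Let $z_*=(h_*,x_*)$ be a point of $\Orb$ nearest to $z$. Put $(u,v)=z-z_*$, $\Delta=\Delta(z)$ and $Z=ux_*^\top+h_*v^\top$. The numbers $\|h_*\|^2$ and $\|x_*\|^2$ lie in $[1/2.2,\,2.2]$.

\textbf{The linear part.} Put $p=\ip{h_*}u$ and $q=\ip{x_*}v$. Replacing $z_*$ by $(\e^wh_*,\e^{-w}x_*)$, $w\in\C$, changes the squared distance to $z$ by $-2\re(\bar w(p-q))+O(|w|^2)$. Thus $\im p=\im q$. Also $\re p=\re q$, unless $\|h_*\|^2=2d$ or $\|x_*\|^2=2d$.

If $\|h_*\|^2=2d$, small negative $w$ are allowed, so $\re q\le\re p$. In this case $\|h\|\le\|h_*\|$, which gives $\re p\le0$. The case $\|x_*\|^2=2d$ is symmetric. So always $\re(\bar pq)\ge0$, and
\[
\|Z\|_F^2=\|x_*\|^2\|u\|^2+\|h_*\|^2\|v\|^2+2\re(\bar pq)\ge\Delta^2/2.2 .
\]
For any $(a,b)$, put $Z'=ax_*^\top+h_*b^\top$. Then $\|Z'\|_F^2\le4.4\|(a,b)\|^2$, and Lemma~\ref{lem:rip} gives $|\D(Z',Z')|\le C\theta\|(a,b)\|^2$. For small $\epsilon_0$, therefore,
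\begin{equation}\label{eq:lin}
\|\A(Z)\|^2\ge0.45\Delta^2,\qquad\|\A(ax_*^\top+h_*b^\top)\|\le2.2\|(a,b)\| .
\end{equation}

\textbf{The quadratic part.} Let $a$ be a difference of first components of two points of $\N$, and let $b$ be a difference of second components. Then $\|\hat a\|_\infty\le3\mu$ and $W(Ub)\le9\beta$. Lemma~\ref{lem:bilinear} gives
\begin{equation}\label{eq:quad}
\|\A(ab^\top)\|\le C\big(\|a\|\|b\|+\theta\|a\|+\theta\|b\|\big).
\end{equation}
In particular, $\chi=\A(uv^\top)$ satisfies $\|\chi\|\le\Delta/200$ for small $\epsilon_0$.

Put $\xi=\A(hx^\top-h_0x_0^\top)$ and $\J(a,b)=\A(ax^\top+hb^\top)$. Then $\xi=\A(Z)+\chi$ and $\J(u,v)=\A(Z)+2\chi$. By \eqref{eq:lin},
\[
\|\xi\|\le3\Delta,\qquad\|\J(u,v)\|\le3\Delta,\qquad\re\ip{\J(u,v)}\xi\ge0.4\Delta^2 .
\]

\textbf{One step.} Now let $(a,b)=z_+-z$ and $\sigma=\|(a,b)\|$. We have
\[
\J(a,b)=\A(ax_*^\top+h_*b^\top)+\A(av^\top)+\A(ub^\top).
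\]
By \eqref{eq:lin} and \eqref{eq:quad}, $\|\J(a,b)\|\le3\sigma+\Delta/50$ for small $\epsilon_0$.

A noise term can be bounded either by Cauchy--Schwarz or by
\[
|\ip{\J(a,b)}\ve|\le\|\A^*(\ve)\|\big(\|a\|\|x\|+\|h\|\|b\|\big).
\]
Taking the better bound gives $|\ip{\J(u,v)}\ve|\le3\zeta\Delta$ and $|\ip{\J(a,b)}\ve|\le\zeta(3\sigma+\Delta)$. By \eqref{eq:grad},
\[
\re\ip{z_+-z_*}{\nabla F(z)}=\re\ip{\J(u,v)+\J(a,b)}{\xi-\ve}\ge\tfrac13\Delta^2-4\zeta\Delta-(9\Delta+3\zeta)\sigma .
\]
Since $z_*\in\N$, the optimality condition for the projection is $\re\ip{z_+-z_*}{z-\tau\nabla F(z)-z_+}\ge0$. It yields
\begin{align*}
\|z_+-z_*\|^2&\le\Delta^2-\sigma^2-2\tau\re\ip{z_+-z_*}{\nabla F(z)}\\
&\le\Delta^2-\tfrac23\tau\Delta^2+8\tau\zeta\Delta+\tau^2(9\Delta+3\zeta)^2 .
\end{align*}
Finally, $8\zeta\Delta\le\Delta^2/6+96\zeta^2$, and $\tau(9\Delta+3\zeta)^2\le\Delta^2/6+\zeta^2$ for $\tau\le10^{-3}$. \qed

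\subsection{Proof of Theorem~\ref{thm:lower}}
\textbf{Reduction.} In each case we construct rank-one matrices
\[
X_\sigma=X+\tau\sum_k\sigma_kV_k,\qquad\sigma_k\in\{\pm1\},\quad\|X\|_F=\|V_k\|_F=1,
\]
where $\tau>0$ is as small as we wish. They do not depend on the modulating signs, and they will satisfy
\begin{equation}\label{eq:weak}
\PP\Big(\min_k\|\A(V_k)\|\le\frac1{2A}\Big)\ge0.9 .
\end{equation}
On this event, fix a minimizing $k$, and pair up the vectors $\sigma,\sigma'$ that differ only in coordinate $k$. The data $\A((X_\sigma+X_{\sigma'})/2)$ arise from either matrix with noise of norm at most $\tau/(2A)$. For small $\tau$, stability at both matrices would give $2\tau=\|X_\sigma-X_{\sigma'}\|_F\le\tau$, which is false. So the decoder is unstable at half or more of the $X_\sigma$. Averaging over $\sigma$ gives a fixed $X_\sigma$ at which it is unstable with probability at least $0.45$. It remains to prove \eqref{eq:weak}.

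\textbf{Case (i).} Put $m=Q/K\ge b$. Let the columns of $\mC$ be the normalized indicators of $K$ consecutive blocks of length $m$. Multiplying $\mC$ on the right by the unitary DFT gives a basis of the same subspace with $\nu_{\max}=1$, so we may work in the indicator basis.

Let $h_0$ equal $b^{-1/2}$ on its first $b$ taps and vanish elsewhere, so that $\mu^2=b$. Let $x_0$ be the constant unit vector and $X=h_0x_0^\top$. Let $V_k$ be the outer product of $h_0$ with the $k$th coordinate vector of $\C^{KN}$. For small $\tau$, every $X_\sigma$ has $\nu^2\le2$.

Put $a=\lfloor\sqrt{b/32}/A\rfloor$, which is at least $2$ if $C_A$ is large. Let $\Sigma_j$ be the partial sums of the signs in one block. The process $\cos(\pi\Sigma_j/2a)/\cos^j(\pi/2a)$ is a martingale, and it vanishes when $|\Sigma_j|=a$. By optional stopping,
\[
\PP\Big(\max_{j\le m}|\Sigma_j|<a\Big)\ge\cos^m(\pi/2a)\ge\exp(-2m/a^2)\ge(KN)^{-1/2},
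\]
where the last step holds for $c_A\le1/(512A^2)$.

If this event occurs in block $k$, then $\A(V_k)$ has at most $m+b-1\le2m\le L$ nonzero entries, each of modulus at most $2a/\sqrt{bm}$. Hence $\|\A(V_k)\|^2\le8a^2/b\le1/(4A^2)$. The $KN$ blocks are independent, so some block has this property with probability at least $1-\exp(-\sqrt{KN})$. The hypothesis forces $\log(KN)\ge1/c_A$, and \eqref{eq:weak} follows.

\textbf{Case (ii).} Let $\mC$ consist of the first $K$ columns of the unitary $Q$-point DFT. Choose $x_0$ so that all entries of $Ux_0$ equal $(QN)^{-1/2}$. Let $h_0$ be the unit impulse and $X=h_0x_0^\top$.

Let $k$ be a large integer depending on $A$, and put $P=\lfloor M_1/k\rfloor$ and $\kappa=k^{-2/3}$. Asymptotic notation refers to $M_1\to\infty$ with $k$ fixed. For integers $0<\ell<P/2$, let
\[
u_\ell[j]=M_1^{-1/2}\e^{2\pi\iota\ell j/P}\quad(0\le j<M_1),\qquad V_\ell=u_\ell x_0^\top .
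\]
For small $\tau$, every $X_\sigma$ has $\mu^2\le2$ and $\nu=1$.

For an interval $I$ in input $n$, put $\Sigma_I(\ell)=\sum_{q\in I}r_{n,q}\e^{-2\pi\iota\ell q/P}$. Cut each input into consecutive cells of length $P$, the last possibly incomplete. Let $J\le QN/P$ be the total number of complete cells. Let $E_\ell$ be the event that $|\Sigma_I(\ell)|\le\kappa\sqrt P$ for every complete cell $I$.

In a complete cell, for $\ell\ne\ell'$, the real and imaginary parts of $\Sigma_I(\ell)$ and $\Sigma_I(\ell')$ are uncorrelated and have variance $P/2$. Put $p=1-\e^{-\kappa^2}$. By (F5), the condition in one cell has probability $p+O(P^{-1/2})$ for one frequency, and $p^2+O(P^{-1/2})$ for two.

We have $J\le2kc_A\log M_1$. Choose $c_A$ so small that $p^J\ge M_1^{-1/2}$. Then, uniformly in $\ell\ne\ell'$,
\[
\PP(E_\ell)=(1+o(1))p^J,\qquad\PP(E_\ell\cap E_{\ell'})=(1+o(1))p^{2J}.
\]
So the count $n_*=\sum_\ell1_{E_\ell}$ has $\E n_*\to\infty$ and $\Var n_*=o((\E n_*)^2)$. By Chebyshev's inequality, $n_*\ge\frac12\E n_*$ with probability $1-o(1)$.

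Next we bound $Y_\ell=\|\A(V_\ell)\|^2$ given $E_\ell$. The $N$ linear convolutions have at most $2QN$ entries in total. Each has modulus $(M_1QN)^{-1/2}|\Sigma_I(\ell)|$ for an interval $I$ of length at most $M_1$. Folding modulo $L$ at most doubles the squared norm.

Such an interval is a union of at most $2k$ complete cells and at most two pieces $I'$, each contained in one cell. On $E_\ell$, the complete cells contribute at most $2k\kappa\sqrt P$ to $|\Sigma_I(\ell)|$. For a piece, $\E|\Sigma_{I'}(\ell)|^4\le3P^2$. Only the condition on its own cell affects it, and that condition has probability at least $c\kappa^2$. The Cauchy--Schwarz inequality gives $\E[\,|\Sigma_{I'}(\ell)|^2\mid E_\ell]\le CP/\kappa$. Therefore
\[
\E[Y_\ell\mid E_\ell]\le\frac{CP}{M_1}\big(k^2\kappa^2+\kappa^{-1}\big)\le Ck^{-1/3}.
\]
By Markov's inequality, $\sum_\ell Y_\ell1_{E_\ell}\le100Ck^{-1/3}\E n_*$ with probability at least $0.99$. Together with $n_*\ge\frac12\E n_*$, this gives $\min_\ell Y_\ell\le200Ck^{-1/3}$. Choose $k$ so that the right side is at most $1/(4A^2)$, and then choose $C_A$ large. This proves \eqref{eq:weak}. \qed

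\end{document}
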